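\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}

\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\l{\lambda}
\def\G{\Gamma}
\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\L{\mathcal L}
\def\D{\mathcal D}
\def\bb{\mathbf b}
\def\nn{\mathbf n}
\def\area{\operatorname{area}}
\def\dinv{\operatorname{dinv}}
\def\ord{\operatorname{ord}}

\begin{document}
\title[]{Hall--Littlewood polynomials and positivity of lattice counts on plane branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oblomkov conjectured that the number of rank $n$ lattices over a plane branch, normalized to generate $\F_q[[t]]^n$, is a polynomial in $q$ with non--negative coefficients. This is known in rank one and for branches with one Puiseux pair. We prove the conjecture, in every rank and by an explicit formula, for all branches of characteristic $(\b_0;\b_1,\b_2,\dots)$ such that $\gcd(\b_0,\b_1)=2$ or $\b_2-\b_1\leq 2$. In particular, it holds for the generic branch with any prescribed orders of the two coordinates, and for all branches of multiplicity at most five. For arbitrary branches we prove a weaker form of the conjecture.
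\end{abstract}
\maketitle

\section*{Introduction}

Let $A\subset\F_q[[t]]$ be the complete local ring of a plane branch. The $A$--submodules of $\F_q[[t]]$ which contain a unit are the rational points of the local compactified Jacobian of $A$, and their number is an orbital integral for a general linear group. For several families of branches the compactified Jacobian is known to be paved by affine spaces. Piontkowski \cite{piont} treated the branches with one Puiseux pair and those of characteristic $(4;2b,s)$, $(6;8,s)$ and $(6;10,s)$, and Gorsky, Mazin and Oblomkov \cite{gmo} treated the generic branches, of characteristic $(am;bm,bm+1)$. Building on the work of Waldspurger \cite{wald} on Shalika germs, Kivinen and Tsai \cite{kt} computed the number of points for all tamely ramified branches, without constructing a paving. Their answer is an iterated sum over Dyck paths, and hence a polynomial in $q$ with non--negative coefficients.

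In rank $n$ one considers the number $E_A(n)$ of $A$--submodules of $\F_q[[t]]^n$ which generate it over $\F_q[[t]]$. These modules were studied by Cherednik and Philipp \cite{cp} in connection with colored invariants of algebraic knots, and they are closely related to the Quot zeta functions of Huang and Jiang \cite{hj}. Recently, Oblomkov \cite{obl} proved that $E_A(n)$ is a polynomial in $q$ which depends only on $n$ and on the multiplicity sequence of $A$. He gave an algorithm for this polynomial, based on transfer matrices for quadratic transforms, and conjectured that its coefficients are non--negative. As recorded in \cite{obl}, the conjecture holds in rank one and for torus branches, that is, for one Puiseux pair. Two difficulties appear beyond these cases: the branch has no torus action, and for $n\geq 2$ the sums over Dyck paths come with signs.

Here we prove the conjecture, in all ranks, for a class of branches with two or three Puiseux pairs. If $(\b_0;\b_1,\b_2,\dots)$ is the characteristic of the branch, our condition is
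$$
\min\{\gcd(\b_0,\b_1),\ \b_2-\b_1\}\leq 2
$$
It places no restriction on the first Puiseux pair, and it is satisfied by all the families with two Puiseux pairs mentioned above. Theorem \ref{main} expresses $E_A(n)$ for such a branch as a sum, without cancellations, over tuples of Dyck paths. We do not prove the conjecture for all branches. What we obtain in general, in Theorem \ref{weak}, is that $E_A(n)/(1-q)\cdots(1-q^{n-1})$ has non--negative coefficients.

The proof keeps track of the Jordan type of one coordinate acting on a lattice modulo the other, and records this type by a Hall--Littlewood polynomial. Sections \ref{branches} and \ref{HL} fix the notation and state the results which we quote. In Section \ref{higher} we extend the formula of Kivinen and Tsai to arbitrary rank, by exhibiting the count in rank $n$ as a $p$--adic limit of counts in rank one. This is an elementary variant of the classical passage from regular to singular orbital integrals through the germ of the zero orbit (see \cite{rog}). In Section \ref{first} we separate the first Puiseux pair from the others and show that its contribution is positive. The inputs are Mellit's compositional rational shuffle theorem \cite{mellit} and the operator identities of Haglund, Morse and Zabrocki \cite{hmz}. Under our condition the remaining pairs define at worst a double point, whose lattices are counted in Section \ref{double}. The main results are in Section \ref{positivity}.

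\section{Plane branches}\label{branches}

\subsection{} Let $k=\F_q$ be a finite field of characteristic $p$, and let $\O=k[[t]]$, with valuation $\ord$. A {\sl plane branch} is a subring $A=k[[x,y]]$ of $\O$, with $x,y\in t\O$, for which $\d_A=\dim_k \O/A$ is finite. We denote by $\L_A(n)$ the set of $A$--submodules $M\subset\O^n$ such that $\O M=\O^n$, and we call its elements lattices. If $t^h\O\subset A$, then each of them contains $t^h\O^n$. Therefore $\L_A(n)$ is finite. Its cardinality is denoted by $E_A(n)$.

\begin{Thm}[Oblomkov \cite{obl}]\label{oblthm}
In every characteristic, $E_A(n)$ is the value at $q$ of a polynomial with integer coefficients which is determined by $n$ and by the multiplicity sequence of $A$.
\end{Thm}

We write $E_A(n)$ for this polynomial as well.

\begin{Conj}[Oblomkov \cite{obl}]\label{conj}
The coefficients of $E_A(n)$ are non--negative.
\end{Conj}

The multiplicity sequence of $A$ is always that of some complex plane branch (see \cite{camp}). The Puiseux characteristic $(\b_0;\b_1,\dots,\b_r)$ of the latter is called the {\sl characteristic} of $A$. It carries the same information as the multiplicity sequence. The integer $\b_0$ is the multiplicity of $A$, and $r$ is the number of Puiseux pairs.

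\subsection{} By an {\sl exponent sequence} we mean a sequence $\bb=(N;b_1,\dots,b_r)$ of positive integers, with $r\geq 1$ and $b_1<\cdots<b_r$, such that the integers $N_0=N$ and $N_i=\gcd(N_{i-1},b_i)$ satisfy
$$
N_0>N_1>\cdots>N_r=1
$$
We allow $b_1<N$. Assuming that $p$ does not divide $N$, let
$$
A(\bb)=k[[x,y]],\qquad x=t^N,\quad y=t^{b_1}+\cdots+t^{b_r}
$$
If $b_1>N$ this branch has characteristic $\bb$. By Theorem \ref{oblthm}, the polynomials $E_A(n)$ of all singular branches are determined by the branches $A(\bb)$ over fields of large characteristic.

Among the $N$--th roots of unity $\zeta$, exactly $N_{i-1}-N_i$ satisfy $\ord(y(t)-y(\zeta t))=b_i$. Hence
\begin{equation}\label{D}
D_\bb:=\sum_{\zeta\neq 1}\ord\big(y(t)-y(\zeta t)\big)=\sum_{i=1}^r(N_{i-1}-N_i)b_i
\end{equation}
The invariant $\d_\bb=\d_{A(\bb)}$ is given by the classical formula $2\d_\bb=D_\bb-N+1$, and $A(\bb)$ contains $t^{2\d_\bb}\O$. We also set $I_\bb=D_\bb+b_r$. The {\sl slopes} of $\bb$ are the positive rational numbers
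$$
s_i=\frac{b_i-b_{i-1}}{N_{i-1}},\qquad 1\leq i\leq r
$$
where $b_0=0$. The denominator of $s_i$ in lowest terms is $N_{i-1}/N_i$.

If $M\in\L_{A(\bb)}(n)$, then $M/xM$ has dimension $Nn$ over $k$ and $y$ acts on it nilpotently. We denote by $\l(M)$ the Jordan type of this action.

\section{Hall--Littlewood polynomials and Dyck paths}\label{HL}

\subsection{} In this Section $q$ is an indeterminate, except when we count objects over $k$, and $v=q^{-1}$. We write $(q)_n=(1-q)\cdots(1-q^n)$. For symmetric functions we follow \cite{mac}. Thus $e_\mu$, $h_\mu$ and $s_\mu$ are the elementary, complete and Schur functions, $\omega$ is the standard involution and $\<\cdot,\cdot\>$ is the Hall scalar product. Let $Q'_\l$ be the basis dual to the Hall--Littlewood functions with parameter $v$. With the notation $\nu(\l)=\sum_i(i-1)\l_i$, define
$$
H_\l=\omega Q'_\l,\qquad S_\l=q^{\nu(\l)}H_\l
$$
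The relation between Hall--Littlewood functions and the Hall algebra \cite[III.3]{mac} gives the following interpretation. Given a nilpotent operator of type $\l$ on a vector space over $\F_q$, the number of invariant flags with successive quotients of dimensions $\mu_1,\mu_2,\dots$ is $\<S_\l,e_\mu\>$. In particular,
\begin{equation}\label{multinomial}
\<S_{(1^n)},e_\mu\>=\frac{(q)_n}{\prod_i(q)_{\mu_i}}
\end{equation}
For $f$ homogeneous of degree $K$ let $\eps(f)=\<f,e_K\>$. Then $\eps(e_\mu)=1$ and $\eps(S_\l)=1$ for all $\mu$ and $\l$. For $A=A(\bb)$ we define
$$
Z_A(n)=\sum_{M\in\L_A(n)}S_{\l(M)}
$$
The numbers $\<Z_A(n),e_\mu\>$ are integers, and $\eps(Z_A(n))=E_A(n)$.

\subsection{} Let $s=b/a$ be a positive rational number in lowest terms. We denote by $\D_s(K)$ the set of lattice paths from $(0,0)$ to $(Kb,Ka)$, with north and east steps, which stay weakly above the diagonal. For such a path $\pi$, let $\area(\pi)$ be the number of full cells between $\pi$ and the diagonal. Let $e_\pi$ be the product of the functions $e_j$, with $j$ running over the lengths of the maximal vertical segments of $\pi$. The number of full cells of the rectangle which lie above the diagonal is
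\begin{equation}\label{Delta}
\Delta_s(K)=\tfrac12K(abK-a-b+1)
\end{equation}
Let $\varphi_s$ be the endomorphism of the algebra of symmetric functions over $\Z[q,q^{-1}]$ defined by
$$
\varphi_s(e_K)=\sum_{\pi\in\D_s(K)}v^{\area(\pi)}e_\pi
$$
It multiplies degrees by $a$. For an exponent sequence $\bb$ with slopes $s_1,\dots,s_r$ we set
$$
\Phi_\bb=\varphi_{s_1}\circ\cdots\circ\varphi_{s_r}
$$

\begin{Thm}[Kivinen--Tsai \cite{kt}]\label{ktthm}
Let $A=A(\bb)$, and assume that $p$ is sufficiently large in terms of $N$. Then,
$$
Z_A(1)=q^{\d_\bb}\,\Phi_\bb(e_1)
$$
\end{Thm}

In the language of \cite{kt}, $\Phi_\bb(e_1)$ is the master symmetric function of $y$, regarded as a totally ramified element of $\mathfrak{gl}_N(k((x)))$, and the slopes are its Newton pairs. The integer $\<Z_A(1),e_\mu\>$ counts the $y$--stable chains of $k[[x]]$--lattices of type $\mu$ in $k((t))$ modulo $t^{\Z}$. It is thus the orbital integral of the corresponding parahoric subalgebra.

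\begin{Lm}\label{limit}
For $n\geq 1$ and $c\geq 0$ we have
$$
q^{c\binom n2}\varphi_{c+1/n}(e_1)\equiv\frac{S_{(1^n)}}{(q)_{n-1}}\pmod{q^{c+1}}
$$
Both sides are combinations of the $e_\mu$ with coefficients in $\Z_{\geq 0}[[q]]$.
\end{Lm}

\begin{proof}
A path $\pi$ in $\D_{c+1/n}(1)$ is determined by the abscissae $0=a_1\leq\cdots\leq a_n$ of its north steps, which are subject to $a_i\leq c(i-1)$. Its area is $c\binom n2-\sum a_i$, and $e_\pi=\prod_j e_{m_j}$, where $m_j$ is the number of indices $i$ with $a_i=j$. The upper bounds on the $a_i$ are automatic if $\sum a_i\leq c$. Modulo $q^{c+1}$, the left--hand side is therefore the sum of $q^{\sum a_i}\prod_je_{m_j}$ over all sequences $0=a_1\leq\cdots\leq a_n$.

This sum has coefficients in $\Z_{\geq0}[[q]]$. It equals $(1-q^n)T$, where $T$ is the analogous sum over all sequences $0\leq a_1\leq\cdots\leq a_n$. If $X_1,X_2,\dots$ are the variables, $T$ is the component of degree $n$ of $\prod_{j\geq 0}\prod_i(1+q^jX_i)$. By the dual Cauchy identity,
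$$
\<T,e_\mu\>=h_\mu(1,q,q^2,\dots)=\prod_i\frac1{(q)_{\mu_i}}
$$
Comparing with (\ref{multinomial}) we find that $T=S_{(1^n)}/(q)_n$.
\end{proof}

\subsection{} We will need the following operators, written in plethystic notation:
\begin{align*}
\mathsf J_m f&=[z^m]\ f\big[X-(1-v)/z\big]\sum_{j\geq0}h_jz^j,\qquad \mathsf B_m=\omega\,\mathsf J_m\,\omega\\
\mathsf C_m f&=(-v)^{1-m}\,[z^m]\ f\big[X-(1-v^{-1})/z\big]\sum_{j\geq0}h_jz^j
\end{align*}
For a composition $\a=(\a_1,\dots,\a_l)$ let $\ell(\a)=l$ and $C_\a=\mathsf C_{\a_1}\cdots\mathsf C_{\a_l}1$. For a partition $\l$ with $l$ parts, and for $m,m'\geq1$, we have
\begin{equation}\label{operators}
H_\l=\mathsf B_{\l_1}\cdots\mathsf B_{\l_l}1,\qquad
\mathsf B_m\mathsf C_{m'}=v\,\mathsf C_{m'}\mathsf B_m,\qquad
\mathsf B_m1=e_m=\sum_{|\a|=m}C_\a
\end{equation}
The first identity is due to Jing \cite{jing}, and the others are proved in \cite{hmz}.

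The points where a path $\pi\in\D_s(K)$ meets the diagonal cut it into paths which belong to $\D_s(\a_1),\dots,\D_s(\a_l)$, listed starting from the origin. We call $\a$ the {\sl return composition} of $\pi$, and we write $\ell(\pi)=l$. The cells of the rectangle which lie above $\pi$ form a Young diagram. Let $\dinv(\pi)$ be the number of its cells whose arm (horizontal) and leg (vertical) satisfy
$$
\frac{\rm arm}{{\rm leg}+1}\leq s<\frac{{\rm arm}+1}{\rm leg}
$$
Clearly $0\leq\dinv(\pi)\leq\Delta_s(K)$.

\begin{Thm}[Mellit \cite{mellit}]\label{mellitthm}
For any composition $\a$ of $K$ we have
$$
\eps\big(\varphi_s(C_\a)\big)=\sum_\pi v^{\dinv(\pi)}
$$
where $\pi$ runs over the paths in $\D_s(K)$ with return composition $\a$.
\end{Thm}

This is a specialization of the compositional rational shuffle theorem, conjectured in \cite{bglx} and proved in \cite{mellit}. That theorem involves a second parameter $\tau$. It states that the operator of slope $s$ attached to $C_\a$ in the elliptic Hall algebra sends $1$ to the generating function of the parking functions with return composition $\a$, weighted by $v^{\dinv}\tau^{\area}$. After applying $\eps$, each path $\pi$ contributes $v^{\dinv(\pi)}\tau^{\area(\pi)}$. At $\tau=1$ the operator of slope $s$ attached to a symmetric function $f$ becomes multiplication by $\varphi_s(f)$, as shown in \cite{kt}.

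\section{Lattices of higher rank}\label{higher}

\subsection{} Fix an exponent sequence $\bb$ and an integer $n\geq2$. Assume that $p$ is sufficiently large in terms of $Nn$, and let $A=A(\bb)$. Consider the ring $\O'=k[[z]]$, where $z^n=t$. For $c\geq0$ let
$$
y_c=y+t^{b_r+c}z,\qquad A_c=k[[x,y_c]]\subset\O'
$$
This is the branch attached to the exponent sequence
$$
(Nn;\ nb_1,\dots,nb_r,\ n(b_r+c)+1)
$$
whose slopes are $s_1,\dots,s_r$ and $c+1/n$. For this sequence the sum (\ref{D}) equals $n^2D_\bb+(n-1)(n(b_r+c)+1)$, which gives
$$
\d_{A_c}=n\d_\bb+(I_\bb+c)\binom n2
$$
Therefore, Theorem \ref{ktthm} for $A_c$ reads
\begin{equation}\label{Zc}
Z_{A_c}(1)=q^{n\d_\bb+I_\bb\binom n2}\,\Phi_\bb\Big(q^{c\binom n2}\varphi_{c+1/n}(e_1)\Big)
\end{equation}
Although the conductor of $A_c$ in $\O'$ shrinks as $c$ grows, all the rings $A_c$ contain one and the same nonzero ideal of $\O$.

\begin{Lm}\label{uniform}
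Let $h=n^2D_\bb$. Then $t^h\O$ is contained in $A$, and in $A_c$ for every $c\geq0$.
\end{Lm}

\begin{proof}
The first claim holds because $h\geq2\d_\bb$. For the second, note that $y_c$ is a root of
$$
\chi(Y)=(Y-y)^n-t^{n(b_r+c)+1}\in\O[Y]
$$
For an $N$--th root of unity $\zeta$, let a superscript $\zeta$ denote the substitution $t\mapsto\zeta t$ in the coefficients of a polynomial. The product $\psi=\prod_{\zeta\neq1}\chi^\zeta$ belongs to $\O[Y]$. Each root of $\chi^\zeta$ differs from $y(\zeta t)$ by an element of valuation larger than $b_r$. Hence, for $\zeta\neq1$, the difference between a root of $\chi$ and a root of $\chi^\zeta$ has the same valuation as $y(t)-y(\zeta t)$. By (\ref{D}), the resultant of $\chi$ and $\psi$ has valuation $h$. Consequently $u\chi+w\psi=t^h$ for some $u,w\in\O[Y]$.

Given $f\in\O$, consider the polynomial $R=\sum_\zeta(fw\psi)^\zeta$. Its coefficients are traces from $\O$ to $k[[x]]$, so $R(y_c)\in A_c$. The terms with $\zeta\neq1$ are divisible by $\chi$ and vanish at $y_c$. Thus $R(y_c)=fw(y_c)\psi(y_c)=ft^h$.
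\end{proof}

\subsection{} For $j\geq1$ let $T_j=k[[t,t^jz]]\subset\O'$. This is the branch attached to the exponent sequence $(n;jn+1)$.

\begin{Prop}\label{congruence}
Let $j\geq1$ and $c=j+h+N$. For every partition $\mu$ of $Nn$ we have
$$
\<Z_{A_c}(1),e_\mu\>\equiv E_{T_j}(1)\,\<Z_A(n),e_\mu\>\pmod{q^j}
$$
\end{Prop}

\begin{proof}
Let $\mathcal X$ be the set of $\O$--submodules $\G\subset\O'$ of finite index such that $\O'\G=\O'$. Each of them is free of rank $n$ over $\O$. If $L\in\L_{A_c}(1)$, then $\O L\in\mathcal X$. Accordingly, we can write
$$
Z_{A_c}(1)=\sum_{\G\in\mathcal X}Z(\G)
$$
where $Z(\G)$ is the sum of $S_{\l(L)}$ over the $y_c$--stable $k[[x]]$--submodules $L$ such that $\O L=\G$. Only finitely many $Z(\G)$ are nonzero. We divide $\mathcal X$ into two parts.

Assume first that $t^jz\G\subset\G$, that is, $\G\in\L_{T_j}(1)$. By our choice of $c$ we have $(y_c-y)\G\subset xt^h\G$. Let $L$ be a $k[[x]]$--submodule with $\O L=\G$ which is stable under at least one of $y$ and $y_c$. Lemma \ref{uniform} gives $t^h\G=t^h\O L\subset L$, and therefore
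$$
(y_c-y)L\subset xt^h\G\subset xL
$$
It follows that $L$ is stable under both $y$ and $y_c$, and that they act in the same way on $L/xL$. Since $\G\cong\O^n$, we conclude that $Z(\G)=Z_A(n)$. These terms contribute $E_{T_j}(1)Z_A(n)$.

Consider now those $\G$ for which $t^jz\G\not\subset\G$. The group $U=1+z\O'$ acts on their set by multiplication. As $U$ commutes with $\O$ and with $y_c$, the function $Z(\G)$ is constant on orbits. The ring
$$
R_\G=\{f\in\O'\ |\ f\G\subset\G\}
$$
is a complete local $\O$--subalgebra of finite index in $\O'$, with residue field $k$. If $\mathfrak m$ is its maximal ideal, the stabilizer of $\G$ in $U$ is $1+\mathfrak m$. The additive Haar measure of $\O'$ restricts to a Haar measure on $U$, so the orbit of $\G$ has cardinality
$$
[U:1+\mathfrak m]=|z\O'/\mathfrak m|=|\O'/R_\G|
$$
The $\O$--module $\O'/R_\G$ is not annihilated by $t^j$, because $t^jz\notin R_\G$. Hence its length exceeds $j$, and the cardinality of the orbit is divisible by $q^j$. Since the numbers $\<Z(\G),e_\mu\>$ are integers, these terms contribute zero modulo $q^j$.
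\end{proof}

\begin{Thm}\label{rankn}
Let $n\geq1$ and $A=A(\bb)$, and assume that $p$ is sufficiently large in terms of $Nn$. Then,
$$
Z_A(n)=q^{n\d_\bb+I_\bb\binom n2}\,\Phi_\bb\big(S_{(1^n)}\big)
$$
\end{Thm}

\begin{proof}
For $n=1$ this is Theorem \ref{ktthm}. For $n\geq2$ we keep the field $k$ fixed, let $j$ tend to infinity in Proposition \ref{congruence}, and take limits in $\Q_p$. By (\ref{Zc}) and Lemma \ref{limit},
$$
Z_{A_c}(1)\longrightarrow \frac{q^{n\d_\bb+I_\bb\binom n2}}{(q)_{n-1}}\,\Phi_\bb\big(S_{(1^n)}\big)
$$
The branch $T_j$ has the single slope $j+1/n$, and $\d_{T_j}=j\binom n2$. Theorem \ref{ktthm} and Lemma \ref{limit} give
$$
E_{T_j}(1)=\eps\Big(q^{j\binom n2}\varphi_{j+1/n}(e_1)\Big)\longrightarrow\frac{\eps(S_{(1^n)})}{(q)_{n-1}}=\frac1{(q)_{n-1}}
$$
Hence the two sides of the claimed identity have the same scalar product with every $e_\mu$.
\end{proof}

\section{The first Puiseux pair}\label{first}

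\subsection{} For a positive rational number $s$ and a partition $\l$ of $K$ define
$$
P^s_\l(q)=q^{\Delta_s(K)}\,\eps\big(\varphi_s(S_\l)\big)
$$
The expansion of $S_\l$ in the basis $e_\mu$ has coefficients of both signs, so the following result is not visible from the definition. We denote concatenation of paths by juxtaposition.

\begin{Prop}\label{Ppositive}
If $\l$ has $l$ parts, then
$$
P^s_\l(q)=\sum_{(\pi_1,\dots,\pi_l)}q^{\,\Delta_s(K)-\dinv(\pi_l\cdots\pi_1)+\sum_i(i-1)(\l_i-\ell(\pi_i))}
$$
where the sum is over $\D_s(\l_1)\times\cdots\times\D_s(\l_l)$. In particular, $P^s_\l(q)\in\Z_{\geq0}[q]$.
\end{Prop}

\begin{proof}
We first expand $H_\l$ in terms of the functions $C_\a$, as in \cite{hmz}. By the second and third identities in (\ref{operators}), for any composition $\a$ we have
$$
\mathsf B_mC_\a=v^{\ell(\a)}\,\mathsf C_{\a_1}\mathsf C_{\a_2}\cdots\mathsf B_m1=v^{\ell(\a)}\sum_{|\a'|=m}C_{\a\a'}
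$$
where $\a\a'$ is the concatenation. Applying $\mathsf B_{\l_l},\dots,\mathsf B_{\l_1}$ successively to $1$ we obtain
$$
H_\l=\sum v^{\sum_i(i-1)\ell(\a^i)}\,C_{\a^l\cdots\a^1}
$$
the sum being over all tuples in which $\a^i$ is a composition of $\l_i$. A path with return composition $\a^l\cdots\a^1$ is, in a unique way, a concatenation $\pi_l\cdots\pi_1$ where $\pi_i$ has return composition $\a^i$. Theorem \ref{mellitthm} now gives
$$
\eps\big(\varphi_s(H_\l)\big)=\sum_{(\pi_1,\dots,\pi_l)}v^{\dinv(\pi_l\cdots\pi_1)+\sum_i(i-1)\ell(\pi_i)}
$$
and it remains to multiply by $q^{\Delta_s(K)+\nu(\l)}$. The exponents are non--negative because $\dinv\leq\Delta_s(K)$ and $\ell(\pi_i)\leq\l_i$.
\end{proof}

\subsection{} Let $\bb$ be an exponent sequence with $r\geq2$. Put $m=N_1$, and write $N=am$ and $b_1=bm$, so that $s_1=b/a$ in lowest terms. The sequence
$$
\bb'=(m;\ b_2-b_1,\dots,b_r-b_1)
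$$
is an exponent sequence. Its successive greatest common divisors are $N_1,\dots,N_r$, and its slopes are $s_2,\dots,s_r$. We call $B=A(\bb')$ the {\sl residual branch} of $A=A(\bb)$. Its multiplicity is $\min\{m,b_2-b_1\}$.

\begin{Prop}\label{splitting}
Assume that $p$ is sufficiently large in terms of $Nn$. Then,
$$
E_A(n)=\sum_{M\in\L_B(n)}P^{s_1}_{\l(M)}(q)
$$
\end{Prop}

\begin{proof}
We have $\Phi_\bb=\varphi_{s_1}\circ\Phi_{\bb'}$. Applying Theorem \ref{rankn} to both $A$ and $B$ we find that
$$
Z_A(n)=q^\kappa\varphi_{s_1}\big(Z_B(n)\big),\qquad \kappa=n(\d_\bb-\d_{\bb'})+\binom n2(I_\bb-I_{\bb'})
$$
From (\ref{D}) we get $D_\bb-D_{\bb'}=(N-m)b_1+(m-1)b_1=(N-1)b_1$. Therefore
$$
I_\bb-I_{\bb'}=Nb_1=abm^2,\qquad 2(\d_\bb-\d_{\bb'})=abm^2-am-bm+m
$$
and comparison with (\ref{Delta}) shows that $\kappa=\Delta_{s_1}(mn)$. Each $\l(M)$ is a partition of $mn$, so the result follows by applying $\eps$.
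\end{proof}

\section{Double points}\label{double}

\subsection{} In this Section $B=k[[x,y]]$ is the branch attached to an exponent sequence $(m;d,\dots)$ with $\min\{m,d\}\leq2$, and $p$ does not divide $2m$. We put $g=\d_B$.

If $d=1$, then $B=\O$ and $g=0$, and we set $u=t$. Otherwise one of $x$ and $y$ has valuation two and leading coefficient one, and we write it as $u^2$ for a uniformizer $u$ of $\O$. The subrings of finite index in $\O$ which contain $k[[u^2]]$ are
$$
B_j=k[[u^2]]\oplus k[[u^2]]\,u^{2j+1},\qquad j\geq0
$$
Since $B_j$ has codimension $j$ in $\O$, we have $B=B_g$. The rings $B_0,\dots,B_g$ belong to $\L_B(1)$.

\begin{Lm}\label{types}
For $0\leq j\leq g$ we have
$$
\l(B_j)=(m-\rho_j,\rho_j),\qquad\text{where}\quad \rho_j=\min\{g-j,\lfloor m/2\rfloor\}
$$
\end{Lm}

\begin{proof}
If $d=1$, then $y$ is a uniformizer and it acts on $\O/t^m\O$ with a single Jordan block. If $m=2$ and $d>1$, we may take $u=t$, and $y=t^{2g+1}$. The space $B_j/xB_j$ has basis $1,t^{2j+1}$, and $y$ acts on it by zero unless $j=g$. In both cases the claim follows.

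In the remaining case $d=2$ and $y=u^2$. Write
$$
x=f_0(y)+f_1(y)\,u^{2g+1}
$$
with $f_0,f_1\in k[[y]]$. Since $B=k[[y]]+k[[y]]x$, the series $f_1$ is a unit. Let $o$ be the order of vanishing of $f_0$, possibly infinite. Then $m=\ord x=\min\{2o,2g+1\}$.

The ring $B_j$ is free of rank two over $k[[y]]$, and $B_j/xB_j$ has length $m$. Its elementary divisors are therefore $y^{m-\rho}$ and $y^\rho$, where $\rho$ is the largest integer such that $x\in y^\rho B_j$. As $u^{2g+1}=y^{g-j}u^{2j+1}$, we have $\rho=\min\{o,g-j\}$. If $m$ is even, then $o=m/2$. If $m$ is odd, then $o>g=\lfloor m/2\rfloor$. In either case $\rho=\rho_j$.
\end{proof}

\subsection{} By a theorem of Bass \cite{bass}, every finitely generated torsion--free $B$--module is a direct sum of copies of $B_0,\dots,B_g$. By the Krull--Schmidt theorem, the isomorphism classes in $\L_B(n)$ are then represented, without repetition, by the modules
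$$
M_\nn=B_0^{n_0}\oplus\cdots\oplus B_g^{n_g},\qquad \nn=(n_0,\dots,n_g),\quad \sum_jn_j=n
$$
Lattices over double points have been counted before (see \cite{cp}, \cite{hj}). We need the count for each isomorphism class, and we include the short computation.

\begin{Lm}\label{orbits}
The number of elements of $\L_B(n)$ which are isomorphic to $M_\nn$ is
$$
q^{w(\nn)}\frac{(q)_n}{(q)_{n_0}\cdots(q)_{n_g}},\qquad\text{where}\quad w(\nn)=\sum_jjn_j^2+\sum_{i<j}(2j-1)n_in_j
$$
\end{Lm}

\begin{proof}
An isomorphism between two elements of $\L_B(n)$ extends to a linear automorphism of $k((t))^n$, which necessarily preserves $\O^n$. Hence the required number is the index of ${\rm Aut}_B(M_\nn)$ in $GL_n(\O)$.

The module ${\rm Hom}_B(B_i,B_j)$ is the set of $f\in\O$ such that $fB_i\subset B_j$. For $i\geq j$ it equals $B_j$, of codimension $j$ in $\O$. For $i<j$ it equals $u^{2(j-i)}B_i$, of codimension $2j-i$. Therefore the codimension of ${\rm End}_B(M_\nn)$ in the ring of $n\times n$ matrices over $\O$ is
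$$
w'=\sum_jjn_j^2+\sum_{i<j}2jn_in_j
$$
The $B_j$ are pairwise non--isomorphic, and their endomorphism rings are local with residue field $k$. Thus the quotient of ${\rm End}_B(M_\nn)$ by its radical is the product of the matrix algebras of sizes $n_j$ over $k$. For the additive Haar measure in which the matrices over $\O$ have volume one, ${\rm Aut}_B(M_\nn)$ has volume $q^{-w'}\prod_j(v)_{n_j}$ and $GL_n(\O)$ has volume $(v)_n$. The index is
$$
q^{w'}\frac{(v)_n}{\prod_j(v)_{n_j}}=q^{w'-\sum_{i<j}n_in_j}\frac{(q)_n}{\prod_j(q)_{n_j}}
$$
as claimed.
\end{proof}

\section{Positivity}\label{positivity}

\subsection{} Let $A$ be a plane branch over an arbitrary finite field, of characteristic $(\b_0;\b_1,\dots,\b_r)$ with $r\geq2$. With $N_i=\gcd(\b_0,\dots,\b_i)$, put
$$
s=\frac{\b_1}{\b_0},\qquad m=N_1,\qquad g=\frac12\sum_{i=2}^r(N_{i-1}-N_i)(\b_i-\b_1-1)
$$
Let $\rho_j$ and $w(\nn)$ be as in Lemmas \ref{types} and \ref{orbits}. For $\nn=(n_0,\dots,n_g)$, we denote by $\l(\nn)$ the partition formed by the nonzero entries of $n_j$ copies of the pair $(m-\rho_j,\rho_j)$, for $0\leq j\leq g$.

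\begin{Thm}\label{main}
Assume that $\gcd(\b_0,\b_1)=2$ or that $\b_2-\b_1\leq2$. Then, for every $n\geq1$,
$$
E_A(n)=\sum_{n_0+\cdots+n_g=n}q^{w(\nn)}\,\frac{(q)_n}{(q)_{n_0}\cdots(q)_{n_g}}\,P^s_{\l(\nn)}(q)
$$
where $P^s_\l$ is the sum over tuples of Dyck paths in Proposition \ref{Ppositive}. In particular, Conjecture \ref{conj} holds for $A$ in every rank.
\end{Thm}

\begin{proof}
Both sides are polynomials in $q$ which depend only on $n$ and on the characteristic $\bb=(\b_0;\b_1,\dots,\b_r)$. For the left--hand side this is Theorem \ref{oblthm}. It is therefore enough to prove the equality for $A=A(\bb)$ when $q$ is a sufficiently large prime.

By hypothesis, the residual branch $B$ is of the kind considered in Section \ref{double}, and $\d_B=g$. The partition $\l(M)$ depends only on the isomorphism class of $M$, and Lemma \ref{types} shows that $\l(M_\nn)=\l(\nn)$. The formula follows by grouping the terms of Proposition \ref{splitting} into isomorphism classes and using Lemma \ref{orbits}. The $q$--multinomial coefficients belong to $\Z_{\geq0}[q]$, and so do the polynomials $P^s_\l$ by Proposition \ref{Ppositive}.
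\end{proof}

For $r=1$, Theorem \ref{rankn} gives directly $E_A(n)=P^s_{(1^n)}(q)$, which recovers the known positivity for torus branches. The formula is equally simple for the branches studied in rank one in \cite{gmo}.

\begin{Cor}
If $A$ has characteristic $(am;bm,bm+1)$, with $a$ and $b$ coprime, then
$$
E_A(n)=P^{b/a}_{(m^n)}(q)
$$
Consequently, Conjecture \ref{conj} holds for every branch $k[[t^N,t^l+t^{l+1}+\cdots]]$ with $N<l$ and $N$ prime to $p$.
\end{Cor}

\begin{proof}
In the first statement $g=0$, and the sum in Theorem \ref{main} has one term. A branch as in the second statement has at most one Puiseux pair if $\gcd(N,l)$ equals $1$ or $N$. Otherwise it has characteristic $(N;l,l+1)$.
\end{proof}

\begin{Cor}
Conjecture \ref{conj} holds for all branches of multiplicity at most seven, except possibly for those of characteristic $(6;3b,\b_2)$ with $\b_2\geq3b+4$.
\end{Cor}

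\begin{proof}
If $\b_0\leq7$ and $r\geq2$, then $\gcd(\b_0,\b_1)=2$ unless $\b_0=6$ and $\gcd(\b_0,\b_1)=3$. In the latter case $\b_2-\b_1$ is prime to $3$, and Theorem \ref{main} covers the values $1$ and $2$.
\end{proof}

Theorem \ref{main} also applies to branches with three Puiseux pairs, the simplest having characteristic $(8;12,14,15)$. As a small illustration of the formula, for $s=3/2$ we have
\begin{align*}
P^s_{(1,1)}&=1+q^2+q^3+q^4\\
P^s_{(2)}&=1+q+2q^2+3q^3+4q^4+4q^5+4q^6+3q^7+q^8
\end{align*}
The first polynomial is $E_A(2)$ for the ordinary cusp, in agreement with Lemma \ref{orbits}. For the characteristic $(4;6,9)$ the theorem reads
$$
E_A(n)=\sum_{j=0}^nq^{nj}\,\frac{(q)_n}{(q)_j(q)_{n-j}}\,P^s_{(2^j,1^{2n-2j})}(q)
$$
In rank one this is $P^s_{(1,1)}+qP^s_{(2)}$, whose value at $q=1$ is $27$, the Euler number computed in \cite{piont}.

\subsection{} Without any hypothesis on the branch we obtain the following statement, which would be a consequence of Conjecture \ref{conj}.

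\begin{Thm}\label{weak}
For every plane branch $A$ and every $n\geq1$, the power series
$$
\frac{E_A(n)}{(1-q)(1-q^2)\cdots(1-q^{n-1})}
$$
has non--negative coefficients.
\end{Thm}

\begin{proof}
If $A$ is smooth, then $E_A(n)=1$. Otherwise, let $\bb$ be its characteristic. Theorems \ref{oblthm} and \ref{rankn} give the identity of rational functions
$$
\frac{E_A(n)}{(q)_{n-1}}=q^{n\d_\bb+I_\bb\binom n2}\,\eps\,\Phi_\bb\Big(\frac{S_{(1^n)}}{(q)_{n-1}}\Big)
$$
By Lemma \ref{limit}, the argument of $\Phi_\bb$ is a combination of the $e_\mu$ with coefficients in $\Z_{\geq0}[[q]]$. By the definition of the maps $\varphi_s$, each $\eps\,\Phi_\bb(e_\mu)$ belongs to $\Z_{\geq0}[q^{-1}]$.
\end{proof}

\subsection{} Let us explain why the proof of Theorem \ref{main} does not extend to all branches. It uses the fact that the number of lattices of each Jordan type over the residual branch has non--negative coefficients. This fails already in rank one for $B=k[[t^6,t^7]]$.

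Indeed, write $\varphi_{7/6}(e_1)=\sum_\l c_\l(v)H_\l$, with $c_\l\in\Z[v]$. By Theorem \ref{ktthm}, the number of lattices of type $(3,3)$ is $q^{12}c_{(3,3)}(q^{-1})$. At $v=0$ we have $\varphi_{7/6}(e_1)=e_1^6$ and $H_\l=\omega s_\l$. Hence $c_{(3,3)}(0)=5$, the number of standard tableaux of shape $(3,3)$. At $v=1$ we have $H_\l=e_\l$. Hence $c_{(3,3)}(1)=3$, the number of paths with two vertical segments of length three. It follows that $c_{(3,3)}$ has a negative coefficient. For a branch with this residual branch, Conjecture \ref{conj} requires cancellations between different Jordan types in Proposition \ref{splitting}, and we do not know how to produce them.

\end{document}
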